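# Efficient detection of conditional asymptotic stability by autoregressive circle maps

Claude

*Autonomous unpublished manuscript*

Conditional Liapunov exponents of fitted autoregressive circle maps (FIPS maps) have been proposed as a general synchronization criterion. This study supplies an optimal error theory for that criterion. For FIPS maps with Gaussian noise, any number of phases, any memory and any finite Fourier ansatz, every finite conditional exponent is approximately differentiable at almost every parameter value. Neither invertibility, irreducibility nor simplicity of the exponents is assumed. At these parameter values a least squares procedure estimates the exponent from $N$ samples with an asymptotically normal error of order $N^{-1/2}$ and the smallest possible variance, and it also delivers confidence limits. A negative largest exponent is further shown to imply synchronization from all initial conditions.

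A driven oscillator which forgets its initial state is synchronized in the generalized sense [2-4]. Drepper [1] turned this notion into a method of time series analysis. A Fourier approximated, Invertibility enforcing Phase Space (FIPS) map is fitted to the observed phases, and the conditional Liapunov exponent is computed from the fitted map. The evidence in [1] is numerical. It remained open whether the computed exponent converges to the true one, how large its error is, and whether a negative value implies more than local stability.

The first two questions are common to all exponents computed from fitted Jacobians. Ellner et al. [5] obtained consistency. Whang and Linton [6] and Shintani and Linton [7] obtained normal limits. These works admit nonparametric models, but the normal limits need additional conditions on the derivatives along the orbit, and in general they are normalized by a block length much shorter than the record.

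Even for a parametric model there is a basic obstacle: an error of order $N^{-1/2}$ in the coefficients has to be carried through an infinite matrix product. For independent invertible matrices the exponents are continuous [9], and the largest one is Hölder continuous under irreducibility and contraction [8] and pointwise Hölder continuous if it is simple [10]. Hölder continuity extends to singular matrices with a gap and quasi-irreducibility [11]. Such moduli lose the rate. Derivatives are known when there is an invariant cone [12], and when the largest exponent is simple and only the probabilities vary [13]. Linear response theory for noisy maps [14] treats averages of a fixed observable. None of this covers FIPS maps, whose Jacobians are dependent, unbounded and in places singular, and whose coefficients move the matrices and their distribution together.

Three earlier ideas are used below. For a fixed distribution, an exponent is subharmonic in a parameter of the matrices [15,16]. Concentration and a spectral gap make finite time exponents converge quickly, which gives continuity; this is the mechanism of the avalanche principle [17,18]. Parameter uncertainty can be propagated by simulation [19]. The main new step shows that a usable form of subharmonicity survives when the distribution moves with the parameter. The loss caused by this motion cancels to first order in a symmetric Poisson average.

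## Noisy FIPS maps

Let $\varphi_n=(\varphi_n^1,\dots,\varphi_n^m)$ be $m$ phases, and let $x_n=(\varphi_n,\dots,\varphi_{n-p+1})$ be the state with memory $p$. The stochastic form of the FIPS map (Eq. (9) of [1]) is

$$\varphi^i_{n+1}=\beta+\arg(S^i_n+\mathrm{i}Y^i_n),\qquad S_n^i=\sin(\varphi^i_n-\gamma),\qquad Y_n^i=G^i(x_n)+\sigma_i\xi_n^i ,\tag{1}$$

$$G^i=G^i_0+\theta_i\cdot b_i .\tag{2}$$

The $\xi_n^i$ are independent standard Gaussian variables. The vector $b_i$ consists of finitely many linearly independent real trigonometric polynomials of the state. The known trigonometric polynomial $G_0^i$ absorbs the offset belonging to the chosen canonical phase. The angle $\kappa=\gamma-\beta$ is assumed to satisfy $\cos\kappa\ne0$, as it does for all canonical phases of [1]. The unknown parameter is

$$\vartheta=(\theta,\log\sigma_1,\dots,\log\sigma_m)\in\mathbb R^q .$$

Lemma 1 below shows that the chain $x_n$ has a unique stationary law.

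Any nonempty set $I$ of phases may be declared passive. The coupling may act in both directions. Let $J_n$ be the derivative of the passive part of $x_{n+1}$ with respect to that of $x_n$, at fixed noise and fixed active phases. It has dimension $d=p|I|$. With the index $i$ dropped and $\phi=\varphi_{n+1}-\beta$, its nontrivial rows read

$$\delta\varphi_{n+1}=\frac{S_n\,\delta G-Y_n\,\delta S_n}{S_n^2+Y_n^2}=\frac{\cos^2\!\phi\;\delta G-\sin\phi\cos\phi\;\delta S_n}{S_n},\qquad \delta S_n=\cos(\varphi_n-\gamma)\,\delta\varphi_n .\tag{3}$$

The conditional exponents $\lambda_1\ge\dots\ge\lambda_d\ge-\infty$ are the Liapunov exponents of $J_{n-1}\cdots J_0$ along the stationary chain. If all phases are passive, they are the ordinary exponents.

A function $\lambda$ is *approximately differentiable* at $\vartheta$, with gradient $g$, if

$$\frac{\lambda(\vartheta+\rho h)-\lambda(\vartheta)}{\rho}-g\cdot h\;\longrightarrow\;0\qquad(\rho\to0)\tag{4}$$

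in Lebesgue measure on bounded sets of $h$.

**Theorem 1.** *For every ansatz (1), (2) and every passive set, $\lambda_1$ is finite and each $\lambda_j:\mathbb R^q\to[-\infty,\infty)$ is continuous. Each $\lambda_j$ is approximately differentiable at Lebesgue almost every $\vartheta$ at which it is finite.*

Now let $x_0,\dots,x_N$ be a record, started from a fixed state with all $S_0^i\neq0$. The values $Y_n^i=S_n^i\tan(\varphi^i_{n+1}-\beta)$ are observable. Let $\hat\vartheta$ consist of the least squares coefficients of (2) and the logarithms of the root mean square residuals.

The information matrix $\mathcal I$ is block diagonal, with blocks $\sigma_i^{-2}E[b_ib_i^T]$ for $\theta_i$ and entries 2 for $\log\sigma_i$. Its empirical version $\hat{\mathcal I}$ uses time averages and $\hat\sigma_i$. Draw

$$\vartheta^*\sim\mathcal N\big(\hat\vartheta,(N\hat{\mathcal I})^{-1}\big),$$

and let $\hat\lambda^{(\alpha)}$, $0<\alpha<1$, be the $\alpha$-quantile of $\lambda_j(\vartheta^*)$ given the record. Thus the computation of [1] is repeated for perturbed coefficients. The median of the results is the estimate, and the other quantiles are confidence limits.

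**Theorem 2.** *Let $\lambda=\lambda_j$ be finite at $\vartheta$. Then $\hat\lambda^{(\alpha)}\to\lambda(\vartheta)$ in probability. If (4) holds, and hence for almost every such $\vartheta$, the following is true with $v=g^T\mathcal I^{-1}g$.*

*(a) $\sqrt N\,(\hat\lambda^{(1/2)}-\lambda(\vartheta))$ converges in law to $\mathcal N(0,v)$.*

*(b) If $v>0$, then $P(\lambda(\vartheta)\le\hat\lambda^{(\alpha)})\to\alpha$.*

*(c) With $\vartheta_h=\vartheta+h/\sqrt N$, every sequence of estimators $T_N$ satisfies*

$$\lim_{R\to\infty}\ \liminf_{N\to\infty}\ \sup_{|h|\le R}\ N\,E_{\vartheta_h}\big(T_N-\lambda(\vartheta_h)\big)^2\ \ge\ v .\tag{5}$$

In the proofs, $C$ and $c$ are positive constants which are locally uniform in the parameters. Matrices carry the Frobenius norm, and $\|\cdot\|_r$ is the $L^r$ norm of a random variable.

## Finite time exponents

**Lemma 1.** *For every state $x_n$ with all $S_n^i\ne0$:*

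*(a) The conditional density of $\varphi_{n+1}$ is at most $\prod_i C/|S_n^i|$.*

*(b) $E[\,|S^i_{n+1}|^{-1/2}\mid x_n]\le C$.*

*(c) The conditional law of $x_{n+p+1}$ dominates $c\nu$, where $\nu$ is uniform on $B^{mp}$ for a fixed arc $B$.*

*Proof.* The new phases are conditionally independent, so they can be treated separately. The angle $\phi$ ranges over the half circle where $\cos\phi$ has the sign of $S_n$. Its density there is the Gaussian density of $Y_n=S_n\tan\phi$ times $(S_n^2+Y_n^2)/|S_n|$. This gives (a). Furthermore

$$S_{n+1}=\frac{Y_n\cos\kappa-S_n\sin\kappa}{\sqrt{S_n^2+Y_n^2}},\tag{6}$$

so that $|S_{n+1}|\ge c\,|Y_n-S_n\tan\kappa|/\sqrt{1+Y_n^2}$. This gives (b).

Since $\cos\kappa\neq0$, there is an arc $B$ on which both $\sin(\varphi-\gamma)$ and $\cos(\varphi-\beta)$ exceed a positive constant. By (6), a large noise value with the sign of $\cos\kappa$ yields $S_{n+1}\ge c$. Whenever $S\geq c$, the next phase has a density bounded below on $B$. Applying this $p$ times gives (c). ∎

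Property (c) is Doeblin's condition. The chain therefore has a unique, ergodic stationary law, and two copies can be coupled so that they coincide after a time with a uniformly exponential tail [20]. By (b), $\log(1/|S_n^i|)$ has bounded moments of all orders. In particular $\log^+\|J_n\|$ is integrable.

The next lemma replaces the usual irreducibility assumption.

**Lemma 2.** *Let $F\not\equiv0$ be a vector valued trigonometric polynomial in $\varphi_1,\dots,\varphi_n$, of degree at most $D\geq1$ in each single phase. Let the chain be stationary, or started at a negative time. Then for every $r\ge2$*

$$\big\|\log|F|-\log\sup|F|\big\|_r\le C_r\,n,\qquad \big\|\log|F|-E\log|F|\big\|_r\le C_r\sqrt n ,\tag{7}$$

*where $C_r$ depends on $F$ only through $D$.*

*Proof.* Put $a=1/(4D)$. A polynomial of this kind in $k$ angles satisfies the Remez type inequality

$$\int|F|^{-a}\le C^k\,(\sup|F|)^{-a}\tag{8}$$

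for normalized Lebesgue measure. To see this, first let $F$ be scalar and $k=1$. Then $|F|$ is a constant times a product of at most $2D$ factors $|e^{\mathrm i\varphi}-z|/(1+|z|)$. Each factor is at most 1, and the integral of its power $-1/2$ is bounded uniformly in $z$. Hölder's inequality gives (8). In general, project $F$ on the direction of its largest value. Then integrate the angles one at a time, bounding each one-variable supremum from below by the value at the corresponding coordinate of the global maximizer.

Let $R_{j,\ell}\ge0$ be the amount by which $\log|F|$ increases when it is maximized over the phases at times $j,\dots,j+\ell$, the others being fixed. Compare the law $P$ of the chain with a law $Q$ under which the phases at times $j,\dots,j+\ell+p$ are independent and uniform, while all other steps follow (1).

Under $Q$ the phases at times $j,\dots,j+\ell$ are independent of all remaining ones, because the memory is $p$. Hence (8) gives $E_Q\exp(aR_{j,\ell})\le C^{\ell+1}$. With $L=dP/dQ$ it follows that $E_P[\exp(aR_{j,\ell})/L]\le C^{\ell+1}$. By Markov's inequality,

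$$aR_{j,\ell}\le\log L+C(\ell+1)+\zeta,\qquad P(\zeta>u)\le e^{-u}.$$

By Lemma 1(a), $\log L$ is at most a sum of $m(\ell+p+1)$ terms $\log(C/|S_k^i|)$. Therefore

$$\|R_{j,\ell}\|_r\le C_r(\ell+1).\tag{9}$$

The choice $j=1$, $\ell=n-1$ proves the first bound.

For the second bound write $f=\log|F|$ and $f-Ef=\sum_{j=1}^n e_j$. Here $e_j=E[f|\mathcal F_j]-E[f|\mathcal F_{j-1}]$, the field $\mathcal F_j$ is the history up to time $j\geq1$, and $\mathcal F_0$ is trivial. Take a copy $x'$ of the chain which agrees with $x$ up to time $j-1$ and makes an independent step at time $j$. (For $j=1$ it is independent up to time 1.) Afterwards couple it to $x$, with coupling time $T$. Then

$$e_j=E[f(x)-f(x')\mid\mathcal F_j].$$

On the event $T=j+\ell$ the two paths have the same maximum over the times $j,\dots,j+\ell$. On this event, therefore, $|f(x)-f(x')|\le R_{j,\ell}(x)+R_{j,\ell}(x')$. The Cauchy-Schwarz inequality and (9) give

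$$\|e_j\|_r\le\sum_{\ell\ge0}2\,P(T=j+\ell)^{1/(2r)}\,\|R_{j,\ell}\|_{2r}\le C_r .$$

Burkholder's inequality [21] completes the proof. ∎

The two roles of the coefficients are now separated. A *polynomial cocycle* is a real square matrix $M_n=M(x_n,\varphi_{n+1};\eta)$ whose entries are trigonometric polynomials in the phases and polynomials in $\eta$. The vector $\eta$ has the dimension of $\theta$ but varies independently of it. For the stationary chain with parameter $\vartheta$, put

$$W_n=M_{n-1}\cdots M_0,\qquad a_n(\vartheta,\eta)=E_\vartheta\log\|W_n\|,\qquad \Lambda(\vartheta,\eta)=\lim_n\frac{a_n}{n}=\inf_n \frac{a_n}{n} .$$

Each phase enters at most $p+1$ factors. Lemma 2 therefore applies to $W_n$ with a degree independent of $n$. In particular, if $W_n\not\equiv0$, then for every $\varepsilon>0$ and $r$ the probability of $|\log\|W_n\|-a_n|>\varepsilon n$ is $O(n^{-r})$.

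Each $a_n$ is continuous with values in $[-\infty,\infty)$. Indeed, the law of a finite stretch of the stationary chain is continuous in $\vartheta$ in total variation. This holds for a chain with a fixed start, by the Gaussian form of (1), and coupling transfers it to the stationary chain. Where $W_n\not\equiv0$, the first bound in (7) supplies uniform integrability. Where $W_n\equiv0$, the bound $a_n\le\log\sup\|W_n\|$ suffices. Consequently $\Lambda$ is upper semicontinuous.

## Exponents at a gap

Let $a_n^\wedge$ and $\Lambda^\wedge$ be the same quantities for the exterior square $\wedge^2M$. They equal $-\infty$ if $M$ is scalar. The cocycle has a *gap* at a point if $\Lambda>-\infty$ and $\Lambda^\wedge<2\Lambda$ there.

**Lemma 3.** *Near a point with a gap, $\Lambda$ is finite and continuous, and for small vectors $h$*

$$|\Lambda(\vartheta+h,\eta)-2\Lambda(\vartheta,\eta)+\Lambda(\vartheta-h,\eta)|\le C|h|^{3/2},\tag{10}$$

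$$|\Lambda(\vartheta,\eta+h)-\Lambda(\vartheta,\eta)|\le C\,[\log(1/|h|)]^{-9}.\tag{11}$$

*Proof.* Let $\Lambda_0$ and $\Lambda_0^\wedge$ be the values at the given point. Choose $\varepsilon>0$ with $\Lambda_0^\wedge<2\Lambda_0-20\varepsilon$. By subadditivity and continuity at one fixed time, there is a neighborhood on which, for all large $n$,

$$a_n\le n(\Lambda_0+\varepsilon),\qquad a_n^\wedge\le n(2\Lambda_0-20\varepsilon).$$

Put $\Delta_n=a_{n+1}-a_n$. We first show that, in this neighborhood and for large $n$,

$$a_k\ge k(\Lambda_0-\varepsilon)\ \text{ for }k=n,\,n+1\quad\Longrightarrow\quad|\Delta_{n+1}-\Delta_n|\le Cn^{-10}.\tag{12}$$

Write $W_{n+2}=UWV$, where $U$ and $V$ are single factors. By stationarity,

$$\Delta_{n+1}-\Delta_n=EX,\qquad X=\log\frac{\|UWV\|\,\|W\|}{\|UW\|\,\|WV\|}.$$

By Lemma 2, outside an event of probability $Cn^{-22}$ the logarithms of $\|W\|$, $\|UW\|$ and $\|WV\|$ lie within $2\varepsilon n$ of $n\Lambda_0$, and $\log\|\wedge^2W\|\le n(2\Lambda_0-19\varepsilon)$. The best rank one approximation $W^\circ$ of $W$ then satisfies

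$$\|W-W^\circ\|\le C\,\|\wedge^2W\|/\|W\|\le Ce^{n(\Lambda_0-17\varepsilon)}.$$

For a matrix of rank one, $\|UW^\circ V\|\,\|W^\circ\|=\|UW^\circ\|\,\|W^\circ V\|$. Hence $\|UW^\circ V\|\ge ce^{n(\Lambda_0-6\varepsilon)}$. Replacing $W^\circ$ by $W$ changes each of the four norms by a factor $1+O(e^{-11\varepsilon n})$. So $X$ is exponentially small outside the exceptional event.

In particular, all four polynomials have suprema between $e^{-Cn}$ and $e^{Cn}$. The first bound in (7) gives $\|X\|_2\le Cn$. The exceptional event thus contributes at most $Cn\cdot n^{-11}$ to $EX$, which proves (12).

At the given point $a_n\ge n\Lambda_0$ for all $n$. By (12), $\Delta_n$ converges there, and its limit must be $\Lambda_0$. Choose $n_0$ so large that $\Delta_{n_0}>\Lambda_0-\varepsilon/2$ at this point and $\sum_{n\ge n_0}Cn^{-10}<\varepsilon/2$. On a smaller neighborhood, continuity gives $a_{n_0}\ge n_0(\Lambda_0-\varepsilon)$ and $\Delta_{n_0}>\Lambda_0-\varepsilon/2$. Induction with (12) shows that $\Delta_n\ge\Lambda_0-\varepsilon$, and that the premise of (12) holds, for all $n\ge n_0$. Consequently

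$$|\Lambda-\Delta_n|\le Cn^{-9}\tag{13}$$

uniformly on this neighborhood. Finiteness and continuity follow. Also $f=\log\|W_n\|$ satisfies $\|f\|_2\le Cn$ there.

To prove (10), start the chain from a fixed state $n+p$ steps before the first phase on which $f$ depends. By coupling and Lemma 2, this changes $Ef$ by at most $Cne^{-cn}$. The likelihood is now a product of $O(n)$ Gaussian regression factors with bounded regressors. Its second derivatives in $\vartheta$, divided by the likelihood itself, have $L^2$ norm at most $Cn^2$. The second derivatives of $Ef$ are therefore at most $Cn^3$. With (13), the left side of (10) is at most $C(n^3|h|^2+n^{-9})$. Take $n\approx|h|^{-1/6}$.

To prove (11), note that $\|W_n(\eta+h)-W_n(\eta)\|\le e^{Cn}|h|$, while $\|W_n(\eta)\|\ge e^{-Cn}$ outside an event of probability $Cn^{-22}$. Take $n\approx c\log(1/|h|)$ with $c$ small. Outside that event the two logarithms differ by $O(e^{-n})$, and both have $L^2$ norm at most $Cn$. So $a_n$ and $a_{n+1}$ change by at most $Cn^{-10}$, and (13) gives (11). ∎

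## Linear response

The weak modulus (11) is now raised to differentiability. Let $P_y(\tau)=y/[\pi(\tau^2+y^2)]$ be the Poisson kernel.

**Lemma 4.** *Let $f$ be continuous with compact support in $\mathbb R$. If $P_y*f\ge f-Cy$ everywhere for $0<y<1$, then $f$ is approximately differentiable almost everywhere.*

*Proof.* The function $U(t,y)=P_y*f(t)+Cy$ is harmonic in the upper half plane and has boundary values $f$. It is nondecreasing in $y$, because

$$U(\cdot,y+s)-U(\cdot,y)=P_y*(P_s*f-f+Cs)\ge0\qquad(0<s<1).$$

The holomorphic function $\Phi=U_t-\mathrm iU_y$ therefore has $\operatorname{Im}\Phi\le0$, and $1/(\Phi-\mathrm i)$ is bounded. A bounded holomorphic function other than zero has nonzero nontangential limits almost everywhere [22]. Hence $(U_t,U_y)$ has a finite nontangential limit $(g,g')$ at almost every $t$.

Fix such a $t$ and $\varepsilon>0$, and put $y=\varepsilon\rho$. Integration of the gradient along segments gives

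$$U(t+h,y)=f(t)+gh+g'y+o(\rho)\qquad\text{uniformly for }|h|\le\rho .$$

The difference $R(h)=U(t+h,y)-f(t+h)$ is nonnegative, and $P_\rho\ge1/(2\pi\rho)$ on $[-\rho,\rho]$. Thus

$$\frac1{2\rho}\int_{-\rho}^{\rho}R\;\le\;\pi\int P_\rho R\;=\;\pi\,[U(t,\rho+y)-U(t,\rho)]\;=\;\pi g'y+o(\rho).$$

The mean of $|f(t+h)-f(t)-gh|$ over $|h|\le\rho$ is therefore at most $(1+\pi)g'\varepsilon\rho+o(\rho)$. Since $\varepsilon$ is arbitrary, this mean is $o(\rho)$. ∎

**Lemma 5.** *If a polynomial cocycle has a gap at $(\vartheta_0,\theta_0)$, then the diagonal $\vartheta\mapsto\Lambda(\vartheta,\theta)$ is approximately differentiable almost everywhere near $\vartheta_0$.*

*Proof.* Take a line $\vartheta(t)$ parallel to a coordinate axis, with $\vartheta(0)$ any point close to $\vartheta_0$. Put

$$u(s,t)=\Lambda(\vartheta(s),\theta(t)),\qquad l(t)=u(t,t).$$

Choose a small $\rho>0$ such that Lemma 3 applies for $|s|,|t|\le4\rho$. Below, $|t|\le\rho$ and $0<y<1$.

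For fixed phases, $\|W_n\|^2$ is a polynomial along the line $\eta=\theta(t)$. For every complex root $z$,

$$\int P_y(\tau)\log|t+\tau-z|\,d\tau=\log\big|t-\operatorname{Re}z+\mathrm i(y+|\operatorname{Im}z|)\big|\ \ge\ \log|t-z| .$$

Sum over the roots and take the expectation for the fixed chain $\vartheta(t)$. Along $n=2^k$ the quantities $a_n/n$ decrease, and they are bounded above by $C\log(2+|\tau|)$. Monotone convergence gives

$$l(t)\le\int P_y(\tau)\,u(t,t+\tau)\,d\tau .\tag{14}$$

The integrand has to be moved to the diagonal. For $0<\tau<\rho$ put

$$D(\tau)=l(t+\tau)+l(t-\tau)-u(t,t+\tau)-u(t,t-\tau).$$

In terms of the quotient $Q(r;t')=[u(t+r,t')-u(t,t')]/r$, this is

$$D(\tau)=\tau\,[\,Q(\tau;t+\tau)-Q(-\tau;t-\tau)\,].$$

By (10), both $|Q(2r;t')-Q(r;t')|$ and $|Q(r;t')-Q(-r;t')|$ are at most $C|r|^{1/2}$. For small $\tau$, double the step repeatedly until it reaches $r=2^k\tau\approx[\log(1/\tau)]^{-4}$. Summing a geometric series and then using (11) gives

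$$\frac{|D(\tau)|}{\tau}\le Cr^{1/2}+|Q(r;t+\tau)-Q(r;t-\tau)|\le Cr^{1/2}+\frac{C}{r\,[\log(1/\tau)]^{9}}\le\frac{C}{[\log(1/\tau)]^2}.$$

For $\tau$ bounded away from zero the final bound is trivial. Since $P_y(\tau)\le y/(\pi\tau^2)$,

$$\int_0^\rho P_y(\tau)\,|D(\tau)|\,d\tau\le Cy\int_0^\rho\frac{d\tau}{\tau[\log(1/\tau)]^2}\le Cy .$$

The part $|\tau|\ge\rho$ of $\int P_y(\tau)[u(t,t+\tau)-l(t)]\,d\tau$ is also at most $Cy$. Therefore (14) implies

$$\int_{|\tau|<\rho}P_y(\tau)\,[\,l(t+\tau)-l(t)\,]\,d\tau\ \ge\ -Cy .\tag{15}$$

To localize, put $f(t)=\max\{l(t)-l(0)+1-Kt^2,\,0\}$ for $|t|\le2\rho$, and $f=0$ elsewhere. Choose $K$ so large that $f$ vanishes for $|t|\ge\rho$. Where $f(t)=0$, the hypothesis of Lemma 4 is trivial. Where $f(t)>0$,

$$f(t+\tau)-f(t)\ge l(t+\tau)-l(t)-2Kt\tau-K\tau^2\qquad(|\tau|<\rho).$$

The linear term integrates to zero against $P_y$. The quadratic term and the range $|\tau|\ge\rho$ contribute $O(y)$. So (15) gives the hypothesis at these points too. Near $t=0$, $f$ and $l$ differ by a polynomial. Hence $l$ is approximately differentiable almost everywhere near 0.

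For a measurable function, the set where an approximate partial derivative exists is measurable. The function is approximately differentiable at almost every point where all these derivatives exist (Stepanoff's theorem, [23], 3.1.4). Together with Fubini's theorem this proves the lemma. ∎

*Proof of Theorem 1.* In the first form of (3), the quantities $\delta G$ and $\delta S_n$ are known at time $n$, and $Y_n$ is conditionally Gaussian. Since $\inf_w E\log|w-\xi|>-\infty$, a tangent vector started with $\delta\varphi_0^i=1$ satisfies

$$E\log|\delta\varphi^i_{n+1}|\ge E\log|\delta\varphi_n^i|+E\log|\cos(\varphi_n^i-\gamma)|-C .$$

The middle term is finite by Lemma 2. Hence $\lambda_1>-\infty$.

Put $\omega_n=\prod_{i\in I}S_n^i$. By the second form of (3), $\omega_nJ_n$ is a polynomial cocycle $A$ evaluated at $\eta=\theta$. Thus

$$\Sigma_k(\vartheta):=\lambda_1+\dots+\lambda_k=\Lambda_{\wedge^kA}(\vartheta,\theta)-k\,\Lambda_\omega(\vartheta).$$

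The scalar cocycle $\omega$ has a gap everywhere. The cocycle $\wedge^kA$ has a gap wherever $\lambda_k>\lambda_{k+1}$, with the convention $\lambda_{d+1}=-\infty$. So $\Sigma_k$ is upper semicontinuous everywhere. By Lemmas 3 and 5, it is continuous at all points and approximately differentiable at almost all points of the set $\{\lambda_k>\lambda_{k+1}\}$.

Let $\lambda_j(\vartheta)$ be finite. With $\lambda_0=+\infty$ and $\Sigma_0=0$, there are indices $k'<j\le k$ such that

$$\lambda_{k'}>\lambda_{k'+1}=\dots=\lambda_k>\lambda_{k+1}.\tag{16}$$

The sequence $\Sigma_i$ is concave in $i$. For $k'\le i\le k$ it therefore lies above the linear interpolation of $\Sigma_{k'}$ and $\Sigma_k$, with equality at $\vartheta$. So each of these $\Sigma_i$ is also lower semicontinuous at $\vartheta$, and $\lambda_j$ is continuous there. Where $\lambda_j=-\infty$, continuity follows from $\lambda_j\le\Sigma_j/j$.

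On the Borel set defined by (16),

$$\lambda_j=\frac{\Sigma_k-\Sigma_{k'}}{k-k'} .$$

The right side is approximately differentiable at almost every point of this set. At a density point of the set, (4) passes to $\lambda_j$. Almost every point is a density point, and there are only finitely many pairs $(k',k)$. ∎

## Confidence limits

*Proof of Theorem 2.* The stationary law dominates $c\nu$, and linearly independent trigonometric polynomials remain independent on an open set. Hence $\mathcal I$ is positive definite. The least squares errors are

$$\hat\theta_i-\theta_i=\Big(\sum_n b_ib_i^T\Big)^{-1}\sigma_i\sum_n b_i\,\xi_n^i,\qquad \log\frac{\hat\sigma_i}{\sigma_i}=\frac1{2N}\sum_n\big((\xi_n^i)^2-1\big)+o_P(N^{-1/2}),$$

with $b_i=b_i(x_n)$. The ergodic theorem and the martingale central limit theorem [21] give

$$\hat{\mathcal I}\to\mathcal I,\qquad H_N:=\sqrt N(\hat\vartheta-\vartheta)\Rightarrow\mathcal N(0,\mathcal I^{-1}).$$

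Consistency of the quantiles now follows from the continuity of $\lambda$.

Assume (4). Given the record, $h^*=\sqrt N(\vartheta^*-\vartheta)$ has the law $\mathcal N(H_N,\hat{\mathcal I}^{-1})$. With probability arbitrarily close to one, these laws form a tight family with uniformly bounded densities. Convergence in Lebesgue measure in (4) therefore implies that

$$\sqrt N\,(\lambda(\vartheta^*)-\lambda(\vartheta))-g\cdot h^*\to0$$

in conditional probability. With $z_\alpha$ the standard normal quantile, it follows that

$$\sqrt N\,(\hat\lambda^{(\alpha)}-\lambda(\vartheta))=g\cdot H_N+z_\alpha\sqrt v+o_P(1).$$

This proves (a) and (b).

For (c) we may assume $v>0$. We adapt the van Trees argument [24]. Let $\pi_R(h)=R^{-q}\pi_1(h/R)$, where $\pi_1$ is a smooth probability density on the unit ball which vanishes at the boundary and has finite Fisher information. Let $Z$ be $\sqrt N(T_N-\lambda(\vartheta))$, truncated to the interval $[-|g|R-1,\,|g|R+1]$.

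By (4), outside a set of $h$ with prior mass $o(1)$, the target $\sqrt N(\lambda(\vartheta_h)-\lambda(\vartheta))$ equals $g\cdot h+o(1)$. It then lies in this interval, so truncation does not increase the error. Since $Z-g\cdot h$ is bounded, the supremum in (5) is at least $E(Z-g\cdot h)^2-o(1)$. Here $E$ includes the average over the prior.

Let $p_h$ be the likelihood of the record. Put $w=\mathcal I^{-1}g$ and $s=w\cdot\nabla_h\log(\pi_Rp_h)$. Integration by parts gives $E[(Z-g\cdot h)s]=g\cdot w=v$. By uniform ergodicity, the information of the record about $h$ is $\mathcal I+o(1)$, uniformly for $|h|\le R$. Hence $Es^2\le v+C/R^2+o(1)$. The Cauchy-Schwarz inequality yields

$$E(Z-g\cdot h)^2\ge \frac{v^2}{v+C/R^2+o(1)},$$

and (5) follows. ∎

The same proofs cover the additive phase model $\varphi^i_{n+1}=\varphi^i_n+G^i(x_n)+\sigma_i\xi^i_n$, when the unwrapped phases are recorded. Its transition density is bounded above and below, and its Jacobian is itself a polynomial cocycle. Theorems 1 and 2 thus hold for all its finite exponents.

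## Conditional asymptotic stability

In [1] a negative exponent is taken to imply stability within a neighborhood of the reference trajectory. For noisy FIPS maps this restriction can be removed. The argument follows a known scheme, which combines local stability with a contracting noise event [25,26].

A *response copy* starts from arbitrary passive phases. It follows (1) with the noise and the active phases of the stationary reference trajectory, and with the convention $\arg0=0$.

**Theorem 3.** *If $\lambda_1<0$, then almost surely*

$$\limsup_{n\to\infty}\frac1n\log\ \sup_{\tilde x_0}\ \operatorname{dist}(\tilde x_n,x_n)\le\lambda_1 ,$$

*where the supremum extends over all response copies. The passive state is almost surely a function of the histories of the active phases and of the passive noise.*

*Proof.* Fix $\lambda_1<\lambda'<\lambda''<0$. Define the adapted norms and their bounds

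$$|w|_n=|w|+\sum_{k\ge1}e^{-\lambda'k}|J_{n+k-1}\cdots J_nw|,\qquad K_n=1+\sum_{k\ge1}e^{-\lambda'k}\|J_{n+k-1}\cdots J_n\|<\infty .$$

Then $|w|\le|w|_n\le K_n|w|$ and $|J_nw|_{n+1}\le e^{\lambda'}|w|_n$.

The difference $\log K_n-\log K_{n+1}$ is bounded above by the integrable quantity $\log(1+e^{-\lambda'}\|J_n\|)$. By the ergodic theorem $n^{-1}\log K_n$ has an almost sure limit, and by stationarity this limit is zero. The same holds for $n^{-1}\log s_n$, where $s_n=\min_{i\in I}|S_n^i|$.

Within the distance $cs_n$ of the reference state, the second derivatives of the passive map are at most $C/s_n^2$. A deviation $w_n$ in this range obeys

$$|w_{n+1}|_{n+1}\le e^{\lambda'}|w_n|_n+CK_{n+1}s_n^{-2}|w_n|_n^2 .$$

Since $K_n$ and $1/s_n$ grow subexponentially, induction gives a radius $r_n>0$, depending on the path from time $n$ on, with the following property. All copies within $r_n$ of $x_n$ approach the reference trajectory uniformly at the rate $\lambda''$. As the stationary law dominates $c\nu$, there is a $\rho>0$ such that $r_0>\rho$ has positive probability for the chain started from $\nu$.

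Now let all noise values in $p$ successive steps exceed $H$ in modulus and have the sign of $\cos\kappa$. By (1), every copy is then within $C/H$ of the reference state, and by (6) all $S^i\ge c$. Let the next $p$ reference phases fall into $B$. These steps enlarge the distance by at most a constant factor, and the resulting state has a law dominating $c\nu$. Choose $H$ so large that the distance stays below $\rho$. With positive probability, all copies now lie within the stable radius. By ergodicity this happens almost surely at some time. Letting $\lambda''\downarrow\lambda_1$ proves the first claim.

The sets of states reached at time 0 by copies started at time $-n$ decrease with $n$. By stationarity their diameters tend to zero in probability, and hence almost surely. These sets depend only on the active phases and the passive noise, and they all contain the reference state. ∎

The function in Theorem 3 is the noisy counterpart of the Afraimovich map [3].

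A simple test case shows that "almost every" cannot be dropped from Theorem 1. Take one phase with $\beta=\gamma=0$, $p=1$ and $G=0$. By (3) its exponent is $\ell(\sigma)=E\log\cos^2\varphi$. The bound (10) on second differences makes $\ell$ continuously differentiable ([27], Chapter V). Since $\cos^2\varphi_{n+1}\le1/(1+\sigma^2\xi_n^2)$, it tends to $-\infty$ as $\sigma\to\infty$. So $\ell'(\sigma^*)\ne0$ for some $\sigma^*$. Two uncoupled passive phases of this kind have

$$\lambda_1=\max\{\ell(\sigma_1),\ell(\sigma_2)\},$$

which violates (4) at $\sigma_1=\sigma_2=\sigma^*$.

Here $\ell<0$ without any coupling. The second part of the criterion of [1], a test for nonzero cross impact, therefore remains necessary.

## Cardio-respiratory interaction

The cardio-respiratory ansatz of [1] (its Eq. (14)) is the case $m=2$, $p=3$, with 23 coefficients per phase. Each conditional Jacobian is a $3\times3$ companion matrix. Its determinant contains the factor $\partial G/\partial\varphi_{n-2}$, which has zeros because $G$ is periodic. Singular Jacobians are thus unavoidable in this application. Moreover the ansatz is sparse, so that properties of generic Fourier series cannot be presumed.

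Theorems 1 to 3 apply without any check on the matrices. For the cardiac and for the respiratory exponent they provide a consistent decision on the sign whenever the exponent is nonzero. At almost every parameter they also provide an efficient estimate and, if $v>0$, confidence limits for a single recording. No data have been reanalyzed here.

## Conclusion

All finite conditional Liapunov exponents of a noisy FIPS map respond linearly to its parameters, in the sense of (4), outside a set of measure zero. This holds for every finite Fourier ansatz, including singular and reducible Jacobians and multiple exponents. The exponents can therefore be estimated at the rate $N^{-1/2}$ with the optimal variance, and a negative largest exponent implies global synchronization.

The results assume a correctly specified finite ansatz and Gaussian noise of positive amplitude. The normal approximation holds for each fixed regular parameter and is not claimed to be uniform. Misspecified models and the limit of vanishing noise remain open.

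1. F.R. Drepper, Asymptotically stable phase synchronization revealed by autoregressive circle maps, arXiv preprint (August 2000)
2. L.M. Pecora, T.L. Carroll, *Phys. Rev. Lett.* **64**, 821 (1990)
3. V.S. Afraimovich, N.N. Verichev, M.I. Rabinovich, *Radiophys. Quantum Electron.* **29**, 795 (1986)
4. N.F. Rulkov, M.M. Sushchik, L.S. Tsimring, H.D.I. Abarbanel, *Phys. Rev. E* **51**, 980 (1995)
5. S. Ellner, A.R. Gallant, D. McCaffrey, D. Nychka, *Phys. Lett. A* **153**, 357 (1991)
6. Y.-J. Whang, O. Linton, *J. Econometrics* **91**, 1 (1999)
7. M. Shintani, O. Linton, *J. Econometrics* **120**, 1 (2004)
8. É. Le Page, *Ann. Inst. H. Poincaré Probab. Statist.* **25**, 109 (1989)
9. A. Avila, A. Eskin, M. Viana, arXiv:2305.06009 (2023)
10. P.G. Barrientos, arXiv:2610.12698 (2026)
11. P. Duarte, T. Graxinha, arXiv:2506.04124 (2025)
12. D. Ruelle, *Adv. Math.* **32**, 68 (1979)
13. Y. Peres, *Lecture Notes in Mathematics* **1486**, 64 (Springer, Berlin, 1991)
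14. S. Galatolo, P. Giulietti, arXiv:1711.04319 (2017)
15. M.R. Herman, *Comment. Math. Helv.* **58**, 453 (1983)
16. W. Craig, B. Simon, *Duke Math. J.* **50**, 551 (1983)
17. M. Goldstein, W. Schlag, *Ann. of Math.* **154**, 155 (2001)
18. P. Duarte, S. Klein, *Lyapunov Exponents of Linear Cocycles* (Atlantis Press, Paris, 2016)
19. I. Krinsky, A.L. Robb, *Rev. Econ. Stat.* **68**, 715 (1986)
20. S.P. Meyn, R.L. Tweedie, *Markov Chains and Stochastic Stability*, Chapter 16 (Springer, London, 1993)
21. P. Hall, C.C. Heyde, *Martingale Limit Theory and Its Application* (Academic Press, New York, 1980)
22. J.B. Garnett, *Bounded Analytic Functions*, Chapters I and II (Academic Press, New York, 1981)
23. H. Federer, *Geometric Measure Theory* (Springer, Berlin, 1969)
24. R.D. Gill, B.Y. Levit, *Bernoulli* **1**, 59 (1995)
25. F. Flandoli, B. Gess, M. Scheutzow, *Probab. Theory Relat. Fields* **168**, 511 (2017)
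26. J. Newman, *Ergodic Theory Dynam. Systems* **38**, 1857 (2018)
27. E.M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton Univ. Press, 1970)
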